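\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\G{\mathcal{G}}
\newcommand\p{\mathfrak{p}}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Out{Out}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\tr{tr}

\begin{document}

\title{\bfseries Rigidity of the Regular Algebra of a Ring of Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The regular C*-algebras of the rings of integers in number fields are all isomorphic. We show that the arithmetic is lost only in the completion. For rings of integers in global fields, every isomorphism between the uncompleted complex algebras is composed of a ring isomorphism, a gauge automorphism and an inner automorphism. No compatibility with the involution, the grading or the diagonal is assumed. We also prove that for every integral domain with finite quotients, of any characteristic, the underlying groupoid determines the quotient field.
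\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Extending the construction of \cite{Cun} for $\Z$, Cuntz and Li \cite{CuLi1} attached a purely infinite simple C*-algebra $\mathfrak A[R]$ to every integral domain $R$ with finite quotients. It is generated by unitaries $u^b$ which represent addition and isometries $s_m$ which represent multiplication. Since both operations enter, the basic question is how much of $R$ the algebra remembers.

For rings of integers in number fields, the C*-algebra remembers nothing. By the K-theory computations in \cite{CuLi2} and \cite{LiLu}, these algebras are all isomorphic. Bruce and Li \cite{BrLi} recovered the number field from $\mathfrak A[R]$ together with its diagonal subalgebra, or equivalently from the underlying groupoid. Their method applies to rings whose additive group is torsion-free of finite rank. Without a distinguished subalgebra, number fields have been recovered from Bost--Connes algebras \cite{KuTa} and from crossed products of the full adele ring \cite{BrTa}. Those proofs rest on a large lattice of ideals, which a simple algebra does not have.

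In this paper we study the dense subalgebra $A[R]$ of $\mathfrak A[R]$ spanned by the words in the generators and their adjoints. It is simple, and we regard it as a bare complex algebra. Let $R$ and $R'$ be rings of integers in number fields, or more generally rings of $\Sigma$-integers in global fields for finite sets of places $\Sigma$. Our main result (Theorem \ref{main}) is that \emph{every algebra isomorphism $A[R']\to A[R]$ comes from a unique ring isomorphism $R'\to R$, up to an inner automorphism and a gauge automorphism}. In particular, with $K$ the quotient field of $R$,
\[
\Out(A[R])\;\cong\;\Hom(K^\times,\C^\times)\rtimes\Aut(R).
\]
This is a statement of the same form as the Neukirch--Uchida theorem \cite{Uch}, with a simple algebra in place of the absolute Galois group. It contains the above result of Bruce and Li, since isomorphic groupoids have isomorphic algebras. For number fields, even the Morita equivalence class of the ring $A[R]$ is a complete invariant (Theorem \ref{morita}).

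The algebra $A[R]$ is a Steinberg algebra \cite{Ste}. The general reconstruction theorems for such algebras assume that the diagonal is preserved (see \cite{ABHS}), and our task is to remove this assumption. Homology can sometimes separate algebras with isomorphic completions \cite{ArCo}. Here, however, the groupoid homology depends only on the degree of the number field, its roots of unity and the existence of a real place \cite{BKT}.

We proceed as follows. The algebra is graded by $K^\times$, and we show that this grading accounts for all outer derivations. Thus an isomorphism respects the grading infinitesimally, up to inner derivations. The central step integrates this statement inside the uncompleted algebra. Reduction modulo all primes shows that certain Taylor coefficients are highly divisible, and an archimedean estimate then makes them vanish. Once the gradings are matched, we use an element of $K$ which is small at the places in $\Sigma$ to conjugate a corner of one diagonal onto a corner of the other. It remains to compare the groupoids. We do this for all integral domains with finite quotients, including those of positive characteristic (Theorem \ref{groupoid}).

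Three ideas are borrowed from other subjects. Transporting gradings by means of outer automorphisms is familiar for finite-dimensional algebras \cite{Rou}. Playing $p$-curvature against archimedean growth comes from work on the Grothendieck--Katz conjecture \cite{Kat}, \cite{ChCh}. The comparison of the diagonals is an algebraic counterpart of Popa's intertwining technique \cite{Pop}.

\section{The Regular Algebra}

In all that follows, $R$ is an integral domain which is not a field, and $R/(m)$ is finite for every $m\in R^\times=R\setminus\{0\}$. Such a ring is infinite and noetherian. Its quotient field is $K$. Objects attached to a second ring $R'$ of this kind carry a prime.

\subsection{Generators and Groupoid}

Let $\hat R=\varprojlim R/(m)$, and let $\mathscr R=(R^\times)^{-1}\hat R$ be the locally compact ring of \cite[Section 4]{CuLi1}. It has no isolated points and contains $K$, and $K\cap\hat R=R$. Let $P_K$ be the group of maps $x\mapsto ax+b$ with $a\in K^\times$ and $b\in K$. We call $a$ the \emph{linear part} and write $\tau_b(x)=x+b$ and $\sigma_a(x)=ax$. Two distinct elements of $P_K$ agree at no more than one point of $\mathscr R$, and such a point lies in $K$. Consider the groupoid
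\[
\G=\{(g,x)\in P_K\times\hat R : gx\in\hat R\},
\]
in which $(g,x)$ is an arrow from $x$ to $gx$.

\begin{defi}
The \emph{regular algebra} $A=A[R]$ is the convolution algebra of locally constant, compactly supported functions $\G\to\C$. For a commutative ring $\Lambda$, we write $A_\Lambda$ for the same algebra with values in $\Lambda$.
\end{defi}

For $b\in R$ and $m\in R^\times$, let $u^b$ and $s_m$ be the characteristic functions of $\{\tau_b\}\times\hat R$ and $\{\sigma_m\}\times\hat R$. Put $e_m=s_ms_m^*$. If $r$ and $r'$ run through representatives of $R/(m)$, then
\begin{equation}\label{rel}
s_mu^b=u^{mb}s_m,\qquad (u^rs_m)^*(u^{r'}s_m)=\delta_{r,r'},\qquad \sum_r u^re_mu^{-r}=1 .
\end{equation}
The characteristic functions of the sets $\{g\}\times(r+m\hat R)\subset\G$ have the form $u^{r'}s_{m'}s_m^*u^{-r}$, and they span $A$. By \cite[Theorem 2]{CuLi1} and its proof, $A$ is therefore the $*$-subalgebra of $\mathfrak A[R]$ generated by the canonical generators.

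By \eqref{rel}, the column $(s_m^*u^{-r})_r$ is a two-sided inverse of the row $(u^rs_m)_r$. Hence an automorphism or a derivation of $A$ is determined by its values on the $u^b$ and the $s_m$.

The \emph{diagonal} $D\subset A$ is the algebra of locally constant functions on $\hat R$. Let $U$ be the span of the $u^b$. For $t\in R^\times$ we fix representatives $r$ of $R/(t)$ and put
\[
\Phi_t(y)=\sum_r u^rs_t\,y\,s_t^*u^{-r},\qquad\text{so that}\qquad \Phi_t(u^b)=u^{tb}.
\]

The linear part defines a grading $A=\bigoplus_{a\in K^\times}A_a$. By \eqref{rel} it is \emph{strong}, that is, $1\in A_aA_{a^{-1}}$ for all $a$. We have $A_1=\bigoplus_\psi\psi U$, where $\psi\in D$ runs through the continuous characters of the additive group $\hat R$.

A homomorphism $\lambda:K^\times\to\C^\times$ gives the \emph{gauge automorphism} $\alpha_\lambda$, which multiplies $A_a$ by $\lambda(a)$. A homomorphism $\chi:K^\times\to(\C,+)$ gives the derivation $\delta_\chi$, which multiplies $A_a$ by $\chi(a)$. A ring isomorphism $\iota:R'\to R$ gives an isomorphism $\iota_*:A'\to A$.

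For $a\neq1$ let $\tr_a(y)$ be the sum of the values of $y$ on all arrows $(g,x)$ with $gx=x$ and linear part $a$. The sum is finite, because each such $g$ has only one fixed point. The functional $\tr_a$ is a non-zero trace, and it vanishes on $A_{a'}$ for $a'\ne a$.

\subsection{Preparations}

A map defined on $\hat R$ has \emph{period} $m\in R^\times$ if it is constant on the cosets of $m\hat R$. Every locally constant map has a period. For $y\in A$ let $y_x$ be the finitely supported function $g\mapsto y(g,x)$ on $P_K$, with value $0$ if $gx\notin\hat R$. A period of $y$ means a period of $x\mapsto y_x$. For fixed $x$ and $z\in A$, the function $(zy)_x$ depends linearly on $y_x$.

\begin{lemma}\label{period}
Let $(c_b)_{b\in R}$ be a family of locally constant maps on $\hat R$ with the following properties.
\begin{enumerate}
\item Every common period of $c_b$ and $c_{b'}$ is a period of $c_{b-b'}$.
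\item For each $t\in R^\times$ there is $n_t\in R^\times$ such that, whenever a multiple $m$ of $n_t$ is a period of $c_b$, the element $tm$ is a period of $c_{tb}$.
\end{enumerate}
Then for every finitely generated subring $R_0\subset R$, the maps $c_b$ with $b\in R_0$ have a common period.
\end{lemma}

\begin{proof}
By (i) there is a common period on the additive group generated by $1$. So it suffices to pass from an additive subgroup $H$ with a common period $m$ to $H[t]=\sum_{k\geq0} t^kH$. We may assume that $t\neq0,-1$ and that $n_t$ and $n_{t+1}$ divide $m$. Let $b\in H[t]=H[t+1]$. By (i) and (ii), both $t^km$ and $(t+1)^km$ are periods of $c_b$ for large $k$. As $t^k$ and $(t+1)^k$ generate the unit ideal, $m$ is a period of $c_b$.
\end{proof}

\begin{defi}
The ring $R$ is \emph{arithmetic} if $K$ is a global field and $R$ consists of the elements which are integral outside $\Sigma$. Here $\Sigma$ is a finite non-empty set of places containing the archimedean ones.
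\end{defi}

An arithmetic ring is a finitely generated Dedekind domain with infinitely many primes and finite class group. A subset of $R$ which is bounded at all places in $\Sigma$ is finite. The roots of unity of $K$ form a finite group $\mu\subset R$, and $K^\times/\mu$ is free abelian of countably infinite rank. For a non-zero prime $\p$, let $D_\p\subset D$ consist of the functions which depend only on the $\p$-adic coordinate.

\begin{lemma}\label{comm}
Let $R$ be arithmetic.
\begin{enumerate}
\item If $a\neq1$ and $y\in A_a$ commutes with $u^b$ for all $b$ in a non-zero ideal, then $y=0$. The commutant of $U$ is $U$.
\item If $m\in R^\times$ and $yu^b=u^{mb}y$ for all $b$, then $y=fs_m$ for a unique $f\in U$.
\item There is a finite set $X\subset A_\Z$ whose commutant in $A_\Lambda$ is $\Lambda$, for every commutative ring $\Lambda$.
\item The commutant of $D_\p$ is $D$.
\end{enumerate}
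\end{lemma}

\begin{proof}
(i) Conjugation by $u^b$ moves $(g,x)$ to $(\tau_bg\tau_{-b},x+b)$. If $g$ is not a translation, the maps $\tau_bg\tau_{-b}$ are pairwise distinct. This gives the first claim. An element commuting with $U$ is thus of the form $\sum f_bu^b$ with $f_b\in D$. Each $f_b$ is invariant under the dense subgroup $R$, hence constant. The same argument works in $A_\Lambda$.

(ii) The elements $f_r=s_m^*u^{-r}y$ commute with $U$, so they lie in $U$. Therefore $y=\sum_ru^rs_mf_r\in Us_m$. The elements $u^bs_m$ are linearly independent, which gives uniqueness.

(iii) Take finitely many non-zero ring generators $t$ of $R$, one of them a non-unit. Let $X$ consist of $u^{\pm1}$ and the elements $s_t,s_t^*,u^{\pm r}$ occurring in the maps $\Phi_t$. Since $\Phi_t(u^b)=u^{tb}$, the ring generated by $X$ contains all $u^b$. So an element $f$ of the commutant is a linear combination of the $u^b$. From $fs_t=s_tf=\Phi_t(f)s_t$ we see that its finite support in $R$ is invariant under multiplication by a non-unit. Hence $f$ is a scalar.

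(iv) If $y$ commutes with $D_\p$, then $gx$ and $x$ have the same $\p$-adic coordinate for all $(g,x)$ in the support of $y$. The support is open, so $g=1$.
\end{proof}

\begin{lemma}\label{inverse}
Let $R$ be arithmetic, $\p$ a non-zero prime and $0\ne y\in A$. There are projections $f\in D_\p$ and $e\in D$ and an element $z\in A$ such that
\[
fy\neq0,\qquad efy=fy,\qquad fyz=e .
\]
The same holds with the order of all products reversed. In particular, $A$ is simple.
\end{lemma}

\begin{proof}
Only finitely many $g\in P_K$ occur in the support of $y$. The end points of the arrows in this support form a non-empty open set. Choose such a point whose $\p$-adic coordinate has distinct images in $K_\p$ under the maps $g^{-1}$. Let $V$ be a compact open neighbourhood of this coordinate for which the sets $g^{-1}V$ are disjoint, and let $f\in D_\p$ be the corresponding projection.

Now distinct arrows in the support of $fy$ have distinct starting points. Let $e$ be the characteristic function of the set of their end points. For each end point select one such arrow $\eta$, in a locally constant way. Put $z(\eta^{-1})=y(\eta)^{-1}$ for the selected arrows and $z=0$ elsewhere. Then $fyz=e$.

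The reversed statement follows by taking adjoints. Simplicity follows because $s_m^*u^{-r}eu^rs_m=1$ for suitable $r$ and $m$.
\end{proof}

\section{Isomorphisms of Groupoids}

In this section $R$ and $R'$ need not be arithmetic.

\begin{proposition}\label{affine}
Let $W\subset\hat R$ be compact and open, and let
\[
\G'\longrightarrow\G|_W,\qquad (g,x)\longmapsto(c(g,x),\varphi(x)),
\]
be an isomorphism of topological groupoids. Let $\omega:\G'\to\C^\times$ be a locally constant homomorphism.
\begin{enumerate}
\item We have $\varphi(0)\in R$. Let $\iota(a)$ be the linear part of $c(\sigma_a,0)$, and put $\iota(0)=0$. Then $\iota:K'\to K$ is a field isomorphism, and it maps the integral closure of $R'$ onto that of $R$.
\item If $R'$ is finitely generated, there are $m\in R'^\times$ and $d\in R^\times$ such that, for all $b\in R'$ and $x\in m\hat R'$,
\[
c(\tau_{mb},x)=\tau_{d\iota(b)},\qquad \omega(\tau_{mb},x)=1,\qquad \varphi(mb)=\varphi(0)+d\iota(b).
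\]
\end{enumerate}
\end{proposition}

\begin{proof}
The isotropy group at $0$ is $K'^\times\neq\{1\}$. So $\varphi(0)$ is fixed by a non-trivial element of $P_K$ and lies in $K\cap\hat R=R$. The linear part identifies its isotropy group with $K^\times$. Thus $\iota$ is bijective and multiplicative.

Put $\tilde c=(c,\omega):\G'\to P_K\times\C^\times$. The maps $\tilde c(\tau_b,\cdot)$ satisfy the hypotheses of Lemma \ref{period}. The first one follows from multiplicativity. The second follows from
\[
\tilde c(\tau_{tb},r+tx)=\tilde c(\tau_r\sigma_t,x+b)\,\tilde c(\tau_b,x)\,\tilde c(\tau_r\sigma_t,x)^{-1},
\]
where $r$ runs through finitely many representatives of $R'/(t)$.

Let $F\subset R'^\times$ be a finite set containing a non-unit $t$, and let $R_0$ be the subring generated by $F$. Choose a common period $n$ of the maps $\tilde c(\tau_b,\cdot)$ with $b\in R_0$ and $\tilde c(\sigma_a,\cdot)$ with $a\in F$. The ideal $I=R_0\cap nR'$ has finite index in the infinite ring $R_0$, so $I\ne0$. The map $\rho(b)=\tilde c(\tau_b,0)$ is a homomorphism on $I$, and $\tau_{ab}\sigma_a=\sigma_a\tau_b$ gives
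\[
\rho(ab)=\tilde c(\sigma_a,0)\,\rho(b)\,\tilde c(\sigma_a,0)^{-1}\qquad(a\in F,\ b\in I).
\]
In particular $\rho((t-1)b)$ is a commutator in $P_K\times\C^\times$. On the non-zero ideal $J=(t-1)I$ we can therefore write $\rho(b)=(\tau_{j(b)},1)$. The map $j:J\to K$ is additive. It is injective, because only units of $\G'$ are mapped to units. Moreover,
\begin{equation}\label{jlinear}
j(ab)=\iota(a)j(b)\qquad(a\in F\cup\{0\},\ b\in J).
\end{equation}
Given $a_1,a_2\in R'$, we can choose $F$ so that $F\cup\{0\}$ contains $a_1$, $a_2$ and $a_1+a_2$. Then \eqref{jlinear} yields $\iota(a_1+a_2)=\iota(a_1)+\iota(a_2)$. Clearing denominators, we see that $\iota$ is a field isomorphism.

An element $a\in K^\times$ is integral over $R$ if and only if $\sigma_a$ maps arbitrarily small compact open neighbourhoods of $0$ into themselves. Indeed, for integral $a$ one can take the closures of the ideals $kR[a]$ with $k$ sufficiently divisible. Conversely, an invariant neighbourhood between $k\hat R$ and $\hat R$ gives $R[a]\subset k^{-1}R$, and $R$ is noetherian. Now $\varphi-\varphi(0)$ conjugates the germ of $\sigma_a$ at $0$ to the germ of $\sigma_{\iota(a)}$ at $0$. This proves (i).

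For (ii), let $F$ generate $R'$. Then $J=mR'$ with $m=(t-1)n$, and \eqref{jlinear} extends to all $a\in R'$. The three formulas hold with $d=j(m)\neq0$. Finally, $d=\varphi(m)-\varphi(0)$ lies in $K\cap\hat R=R$.
\end{proof}

Taking $W=\hat R$ and $\omega=1$, we obtain:

\begin{theorem}\label{groupoid}
Let $R$ and $R'$ be integral domains with finite quotients which are not fields. If $\G'\cong\G$, then there is a field isomorphism $K'\to K$ which maps the integral closure of $R'$ onto that of $R$. For integrally closed rings, $\G'\cong\G$ is thus equivalent to $R'\cong R$.
\end{theorem}

\begin{remark}\upshape
The groupoid $\G$ is Hausdorff, \'etale and topologically principal. For countable rings, Renault's theorem \cite{Ren} therefore says that $\G'\cong\G$ if and only if some $*$-isomorphism $\mathfrak A[R']\to\mathfrak A[R]$ maps $C(\hat R')$ onto $C(\hat R)$.
\end{remark}

\section{Recovering the Grading}

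From now on, $R$ and $R'$ are arithmetic.

\subsection{Derivations}

\begin{proposition}\label{der}
Every $\C$-linear derivation of $A$ has the form $\delta_\chi+\ad h$ with $h\in A$ and a unique $\chi\in\Hom(K^\times,\C)$.
\end{proposition}

\begin{proof}
Uniqueness follows from $\tr_a\circ(\delta_\chi+\ad h)=\chi(a)\tr_a$.

Let $\delta$ be a derivation and put $c(b)=\delta(u^b)u^{-b}$. Then
\begin{equation}\label{cocycle}
c(b+b')=c(b)+u^bc(b')u^{-b}.
\end{equation}
For $\delta=\ad h$ this cocycle is the coboundary $h-u^bhu^{-b}$. Applying $\delta$ to $u^{tb}=\Phi_t(u^b)$ gives
\begin{equation}\label{recursion}
c(tb)=\Phi_t(c(b))+k_t-u^{tb}k_tu^{-tb},\qquad k_t=\sum_r\delta(u^rs_t)s_t^*u^{-r}.
\end{equation}

Conjugation by $u^b$ preserves periods, and $\Phi_t$ multiplies them by $t$. So by Lemma \ref{period}, all $c(b)$ have a common period $m$. Both operations preserve degrees. Using \eqref{cocycle} and \eqref{recursion} for finitely many ring generators $t$, we see that only finitely many homogeneous components $c_a:R\to A_a$ of $c$ are non-zero. Each of them is a cocycle.

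\medskip\noindent 1. The components with $a\ne1$.

Enlarge $m$ so that $am\in R$, and choose a non-unit $t\in R^\times$ coprime to $(a-1)m$. For $y\in A_a$ define $\Pi y\in A_a$ as follows. Its value at an arrow $(g,x)$ with linear part $a$ is the Haar average of $y(g,x')$ over
\[
\{x'\in x+m\hat R:\ gx'-x'\in1+t\hat R\}.
\]
By the choice of $t$, this compact open set is non-empty. The map $\Pi$ commutes with conjugation by the $u^b$ and fixes the elements of period $m$. It annihilates $\Phi_t(A_a)$, whose elements are supported on arrows with $gx-x\in t\hat R$.

Applying $\Pi$ to the degree $a$ part of \eqref{recursion}, we find that $c_a$ is a coboundary on $tR$. After subtracting an inner derivation of degree $a$, we have $c_a(tR)=0$. The left side of \eqref{cocycle} is symmetric in $b$ and $b'$, so every $c_a(b)$ now commutes with $u^{b'}$ for $b'\in tR$. By Lemma \ref{comm}(i), $c_a=0$.

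\medskip\noindent 2. The component with $a=1$.

Because of the common period, $c_1$ takes values in finitely many of the summands $\psi U$. The group $R$ acts on $\psi U$ by the character $\psi^{-1}$. By \eqref{cocycle}, the corresponding component $c^\psi$ satisfies
\[
(1-\psi(b')^{-1})\,c^\psi(b)=(1-\psi(b)^{-1})\,c^\psi(b').
\]
So it is a coboundary if $\psi\neq1$. After subtracting an inner derivation, $c$ is an additive map $R\to U$.

In positive characteristic this forces $c=0$. In characteristic zero, take $t=2$ in \eqref{recursion} and project onto the summand $U$. This gives $2c(b)=\Phi_2(c(b))$. On $U$, the map $\Phi_2$ preserves the sum of the absolute values of the coefficients. Hence $c=0$ again.

\medskip\noindent 3. The isometries.

Now $\delta$ vanishes on $U$. By Lemma \ref{comm}(ii) we have $\delta(s_l)=f_ls_l$ with $f_l\in U$ for all $l\in R^\times$, and $f_{ll'}=f_l+\Phi_l(f_{l'})$. The coefficients of $u^0$ define a homomorphism $\chi:K^\times\to\C$. After subtracting $\delta_\chi$, each $f_l$ is a combination of the $u^b$ with $b\neq0$.

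Identify such a $u^b$ with the basis element $[b]$ of the group ring $\C[K^\times]$. Then $\Phi_l$ is multiplication by $[l]$, and
\[
(1-[l'])f_l=(1-[l])f_{l'}.
\]
Choose multiplicatively independent $t,t'\in R^\times$. Since $\C[K^\times]$ is free over the Laurent polynomial ring in $[t]$ and $[t']$, the elements $1-[t],1-[t']$ form a regular sequence. Hence $f_t=(1-[t])f$ for some $f\in\C[K^\times]$, and then $f_l=(1-[l])f$ for all $l$. Coefficientwise we have $f=\sum_{k\ge0}[t]^kf_t$. So $f$ is supported in $R^\times$ and corresponds to an element of $U$. The derivations $\delta$ and $\ad f$ agree on all $u^b$ and $s_l$, and are therefore equal.
\end{proof}

\subsection{Reduction Modulo Primes}

The next proposition is the key step. It is not a formal fact. In the Weyl algebra, the derivation $\ad(x\partial)$ is diagonalizable with integer eigenvalues, but left multiplication by $x\partial$ has no eigenvector.

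\begin{proposition}\label{curvature}
Let $\chi\in\Hom(K^\times,\Z)$, $\delta=\delta_\chi$ and $h\in A$. Suppose that $\delta'=\delta+\ad h$ is diagonalizable with integer eigenvalues. Then, after adding a scalar to $h$, the operator
\[
\nabla:A\to A,\qquad \nabla(y)=\delta(y)+hy,
\]
is diagonalizable with integer eigenvalues.
\end{proposition}

\begin{proof}
We have the two Leibniz rules
\begin{equation}\label{leibniz}
\nabla(yz)=\delta'(y)z+y\nabla(z)=\nabla(y)z+y\delta(z).
\end{equation}
Suppose that $\nabla$ has an eigenvector $v$, with eigenvalue $\kappa$. Since $A=AvA$, these rules show that $A$ is spanned by eigenvectors with eigenvalues in $\kappa+\Z$. So it suffices to prove that the elements $y_k=\nabla^k(1)$, $k\ge0$, span a finite-dimensional space.

Let $\varepsilon$ be a functional on $A$ which is either the evaluation at an arrow or the difference of two such evaluations. We claim that there is $k_0$, independent of $\varepsilon$, such that
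\begin{equation}\label{claim}
k\geq k_0\ \text{ and }\ \varepsilon(y_0)=\dots=\varepsilon(y_{k-1})=0\quad\Longrightarrow\quad\varepsilon(y_k)=0 .
\end{equation}
Granting this, induction shows that every $y_k$ is constant on the fibres of the map $(y_0,\dots,y_{k_0-1}):\G\to\C^{k_0}$. There are only finitely many fibres, and the proposition follows. To prove the claim, assume that $\varepsilon(y_j)=0$ for $j<k$.

\medskip\noindent 1. Divisibility.

Decompose the elements of the set $X$ from Lemma \ref{comm}(iii) into eigenvectors of $\delta'$. Let $\Lambda\subset\C$ be the subring generated by the finitely many values of $h$ and of these eigenvectors. The operators $\delta,\delta',\nabla$ preserve $A_\Lambda$.

Let $p$ be a prime number, and work in $A_\Lambda/pA_\Lambda=A_{\Lambda/p\Lambda}$. There $\delta^p-\delta$ vanishes identically, and $\delta'^p-\delta'$ vanishes on $X$. Iterating \eqref{leibniz} $p$ times, we find that $\Psi=\nabla^p-\nabla$ satisfies
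\[
\Psi(y)=\Psi(1)y\ \text{ for all }y,\qquad \Psi(y)=y\Psi(1)\ \text{ for }y\in X .
\]
Thus $\Psi(1)$ commutes with $X$ and is a scalar. In other words, there is $c_p\in\Lambda$ with
\[
(\nabla^p-\nabla-c_p)A_\Lambda\subset pA_\Lambda .
\]

Our assumption gives $\varepsilon(y_k)=\varepsilon(Q(\nabla)1)$ for every monic polynomial $Q$ of degree $k$. Take for $Q$ the product of $(T^p-T-c_p)^{\lfloor k/p\rfloor}$ and a power of $T$. This shows that $\varepsilon(y_k)\in p^{\lfloor k/p\rfloor}\Lambda$ for all $p$. Consequently
\begin{equation}\label{divisible}
\varepsilon(y_k)\in N_k\Lambda,\qquad N_k=\prod_pp^{\lfloor k/p\rfloor}.
\end{equation}
By Legendre's formula, $N_k\geq k!/C^k$ with $C=\prod_pp^{1/(p(p-1))}<\infty$.

\medskip\noindent 2. Growth.

Write $h=\sum_i\eta_iq_i$ as a finite sum. Here $\eta_i\in\Lambda$, and each $q_i$ is the characteristic function of a compact open set $\{g\}\times V\subset\G$. Every product of the $q_i$ takes only the values $0$ and $1$. There is an integer $n\ge1$ such that $\delta$ multiplies each product of $j$ factors by an integer of absolute value at most $nj$. Expanding $\nabla^k(1)$, we obtain $\varepsilon(y_k)=G(\eta)$ for a polynomial $G$ with integer coefficients and degree at most $k$.

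Let $\xi=(\xi_i)$ be any complex vector with $\sum|\xi_i|\le H$. Keeping track of the number of factors by a variable $T$, we get
\begin{equation}\label{growth}
|G(\xi)|\;\le\;2\left[\Bigl(nT\frac{d}{dT}+HT\Bigr)^k1\right]_{T=1}=\;2\,k!\,\beta_k,
\end{equation}
where $\sum_k\beta_kz^k=\exp\bigl(H(e^{nz}-1)/n\bigr)$. This function is entire, so $\beta_k^{1/k}\to0$.

\medskip\noindent 3. Comparison of the two estimates.

By Noether normalization there are an integer $M\ge1$ and algebraically independent elements $t=(t_1,\dots,t_e)$ of $\Lambda\otimes\Q$, possibly with $e=0$, such that every element of $\Lambda$ is integral over $\Z[1/M][t]$. We may also assume that the $M\eta_i$ are integral over $\Z[t]$. Let $d$ be the degree of the quotient field of $\Lambda$ over $\Q(t)$, and let $F$ be the norm of $M^k\varepsilon(y_k)$ for this extension.

The rings $\Z[t]$ and $\Z[1/M][t]$ are integrally closed. Hence $F\in\Z[t]$, and by \eqref{divisible} its coefficients are divisible by the part of $N_k^d$ prime to $M$. So every non-zero coefficient has absolute value at least
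\[
\bigl(k!/(CM)^k\bigr)^d .
\]

Now send $t$ to an algebraically independent point of the torus $|t_1|=\dots=|t_e|=1$. Under the $d$ extensions of this embedding, the images of the $\eta_i$ are roots of monic polynomials with bounded coefficients. So \eqref{growth} applies to them, with $H$ independent of the point. Such points are dense in the torus. Therefore the values of $F$ on the torus, and hence its coefficients, are bounded by
\[
\bigl(2M^k\,k!\,\beta_k\bigr)^d .
\]

Choose $k_0$ such that $2(CM^2)^k\beta_k<1$ for $k\geq k_0$. It does not depend on $\varepsilon$. For $k\ge k_0$ we get $F=0$, so $\varepsilon(y_k)=0$. This proves \eqref{claim}.
\end{proof}

\subsection{Comparison of the Gradings}

Put $\Gamma=K^\times/\mu$. For $\gamma\in\Gamma$ let $B_\gamma$ be the sum of the $A_a$ with $a$ in the class $\gamma$. This is again a strong grading. Until the end of Section \ref{isos} we fix an isomorphism of complex algebras $\theta:A'\to A$ and use it to identify $A'$ with $A$.

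\begin{proposition}\label{grading}
There are an identification $\Gamma'=\Gamma$ and a decomposition $A=\bigoplus_{\gamma\in\Gamma}M_\gamma$ such that
\[
B'_\beta M_\gamma\subset M_{\beta\gamma},\qquad M_\gamma B_\beta=M_{\gamma\beta}\qquad(\beta,\gamma\in\Gamma).
\]
The right $B_1$-module $M_1$ is non-zero and finitely generated.
\end{proposition}

\begin{proof}
By Proposition \ref{der} there is a bijection $\chi'\mapsto\chi$ from $\Hom(\Gamma',\C)$ to $\Hom(\Gamma,\C)$ such that $\delta'_{\chi'}-\delta_\chi$ is inner. Let $1\neq\gamma\in\Gamma$, with representative $a\in K^\times$. Then $\tr_a\circ\delta'_{\chi'}=\chi(\gamma)\tr_a$. Choose $\gamma'\in\Gamma'$ such that $\tr_a$ does not vanish on $B'_{\gamma'}$. It follows that
\[
\chi'(\gamma')=\chi(\gamma)\qquad\text{for all }\chi' .
\]
The $\chi'$ separate the points of $\Gamma'$. So this equation defines a homomorphism $\gamma\mapsto\gamma'$, and by symmetry it has an inverse. We identify $\Gamma'$ with $\Gamma$ in this way. Then $\delta'_\chi-\delta_\chi$ is inner for every $\chi\in\Hom(\Gamma,\C)$.

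Choose a basis of $\Gamma$, with coordinate functions $\chi_i:\Gamma\to\Z$, and write $\delta'_{\chi_i}=\delta_{\chi_i}+\ad h_i$. We claim that $\ad h_i=0$ for almost all $i$. Let $E\subset\C$ be a countable field containing the values of all $h_i$. Choose numbers $z_i\in\C$ which are linearly independent over $E$. The sum $\chi=\sum z_i\chi_i$ is finite at each element of $\Gamma$, so $\delta'_\chi-\delta_\chi=\ad h$ for some $h\in A$. For $y\in A_E$ we get
\[
[h,y]=\sum_iz_i[h_i,y].
\]
Extend the $z_i$ to a basis of $\C$ over $E$, and expand $h\in A_E\otimes_E\C$ in this basis. Only finitely many $z_i$ occur. For all other $i$, comparing coefficients gives $[h_i,y]=0$. This proves the claim, and we take $h_i=0$ for these $i$.

By Proposition \ref{curvature} we may assume that all operators $\nabla_i(y)=\delta_{\chi_i}(y)+h_iy$ are diagonalizable with integer eigenvalues. By \eqref{leibniz}, the commutator $[\nabla_i,\nabla_j]$ commutes with left and right multiplication. So it is a scalar $\kappa$, by Lemma \ref{comm}(iii). If $\nabla_iv=nv$ and $v\neq0$, then $(\nabla_i-n)\nabla_jv=\kappa v$. As $\nabla_i$ is diagonalizable, $\kappa=0$.

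Thus the $\nabla_i$ commute, and almost all of them are equal to $\delta_{\chi_i}$. So $A$ is the direct sum of the joint eigenspaces
\[
M_\gamma=\{y:\nabla_iy=\chi_i(\gamma)y\text{ for all }i\},\qquad\gamma\in\Gamma .
\]
The inclusions $B'_\beta M_\gamma\subset M_{\beta\gamma}$ and $M_\gamma B_\beta\subset M_{\gamma\beta}$ follow from \eqref{leibniz}. The second is an equality because the grading is strong. In particular $M_1\neq0$.

Finally, write $1=\sum y_\gamma$ as a finite sum with $y_\gamma\in M_\gamma$. Then $M_1=\sum y_\gamma B_{\gamma^{-1}}$. Each $B_{\gamma^{-1}}$ is a finitely generated right $B_1$-module, since $1\in B_{\gamma^{-1}}B_\gamma$.
\end{proof}

\section{Isomorphisms of Algebras}\label{isos}

We first use Proposition \ref{grading} to match corners of the two diagonals. Proposition \ref{affine} will then identify $\theta$.

\subsection{Comparison of the Diagonals}

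\begin{lemma}\label{bounded}
There are a non-zero prime $\p$ of $R'$, an element $0\neq y\in A$ and a finite set $F\subset P_K$ such that all elements of $D'_\p\,y$, viewed as functions on $\G$, are supported in $F\times\hat R$.
\end{lemma}

\begin{proof}
By weak approximation there is $\gamma_0\in\Gamma$ whose representatives in $K^\times$ have absolute value less than $1$ at all places in $\Sigma$. Choose a prime $\p$ of $R'$ at which its representatives in $K'^\times$ are units. Choose $\gamma_1\in\Gamma$ with positive valuation at $\p$. For large $k$, the class $\gamma=\gamma_1\gamma_0^k$ is still small at all places in $\Sigma$, and it has positive valuation at $\p$. After replacing $\gamma$ by a positive power, it is represented in $K'^\times$ by $m/l$, where $m,l\in R'^\times$ are coprime and $m\in\p$.

Let $r$ run through representatives of $R'/(m)$ and put
\[
q_r=(u')^r\,s'_m\,(s'_l)^*\in B'_\gamma,\qquad q_r^-=s'_l\,(s'_m)^*\,(u')^{-r}\in B'_{\gamma^{-1}} .
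\]
Adjoints of primed generators are always taken in $A'$. For $f\in D'$, the function $q_rfq_r^-\in D'$ is supported on $r+m\hat R'$, and its value at $r+mx$ is $f(lx)$. Since $l$ is invertible modulo every power of $m$, the elements
\begin{equation}\label{words}
q_{r_1}\cdots q_{r_k}\,q^-_{r_k}\cdots q^-_{r_1}
\end{equation}
are the characteristic functions of all the cosets of $m^k\hat R'$. As $k$ varies, their span contains $D'_\p$.

Let $Y$ be a finite row of non-zero generators of $M_1$ over $B_1$. By Proposition \ref{grading} there are matrices $Z_r$ over $B_\gamma$ and $Z_r^-$ over $B_{\gamma^{-1}}$ with $q_rY=YZ_r$ and $q_r^-Y=YZ_r^-$. So left multiplication by \eqref{words} sends $Y$ to
\[
Y\,Z_{r_1}\cdots Z_{r_k}\,Z^-_{r_k}\cdots Z^-_{r_1}.
\]

The affine maps in the support of this product of $2k$ matrices have the form
\[
(g_1\cdots g_k)(\tilde g_1\cdots\tilde g_k)^{-1}.
\]
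Here the $g_i$ and $\tilde g_i$ lie in a fixed finite subset of $P_K$ and have linear part in the class $\gamma$. At each place in $\Sigma$, the translation parts of $g_1\cdots g_k$ and $\tilde g_1\cdots\tilde g_k$ are bounded by a convergent geometric series. Hence the displayed map is $x\mapsto\zeta x+b$, where $\zeta\in\mu$ and $b$ is bounded at $\Sigma$ independently of $k$. It maps some point of $\hat R$ into $\hat R$, so $b\in K\cap\hat R=R$. There are only finitely many such maps. We can therefore take for $y$ any entry of $Y$.
\end{proof}

\begin{proposition}\label{corner}
There are a compact open set $W\subset\hat R$ and elements $v,v^-\in A$ such that
\[
vv^-=1,\qquad v^-v=1_W,\qquad v^-D'v=1_WD .
\]
\end{proposition}

\begin{proof}
Take $\p$, $y$ and $F$ from Lemma \ref{bounded}. Consider a point $x\in\hat R$ and orthogonal idempotents $f_1,\dots,f_d\in D'_\p$ such that all $(f_iy)_x$ are non-zero. These functions are linearly independent, so $d\leq|F|$. Choose $x$ and the $f_i$ with $d$ maximal. The $(f_iy)_{x'}$ stay non-zero for $x'$ in a compact open neighbourhood $V$ of $x$. Put $v=f_1y1_V\neq0$.

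Let $f\in D'_\p$ be an idempotent. By maximality, at each point $x'$ one of $(fv)_{x'}$ and $((1-f)v)_{x'}$ vanishes. Hence
\begin{equation}\label{intertwine}
fv=v1_{V_f}\qquad\text{for a compact open set }V_f\subset\hat R .
\end{equation}
This property persists if $v$ is multiplied by an idempotent of $D$ on the right or of $D'_\p$ on the left.

Apply the reversed form of Lemma \ref{inverse} in $A$. After multiplying $v$ on the right by an idempotent of $D$, we have $0\ne v=v1_W$ and $z_1v=1_W$ for some $z_1$ and $W$. Next apply Lemma \ref{inverse} in $A'$. After multiplying $v$ on the left by an idempotent of $D'_\p$, we have $0\neq v=ev$ and $vz_2=e$ for some $z_2$ and some idempotent $e\in D'$. By \eqref{intertwine}, the first pair of identities still holds, with a smaller $W$. The element $v^-=z_1e=1_Wz_2$ then satisfies $v^-v=1_W$ and $vv^-=e$.

The map $z\mapsto v^-zv$ is an isomorphism $eAe\to1_WA1_W$. By \eqref{intertwine} it sends $eD'_\p$ into $1_WD$. Passing to commutants and using Lemma \ref{comm}(iv), we get $v^-D'v\supset1_WD$. The left side is commutative and the right side is maximal commutative in $1_WA1_W$. So they are equal.

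Finally, choose a coset $r+m\hat R'$ on which $e$ is equal to $1$. Replace $v$ by $(s'_m)^*(u')^{-r}v$ and $v^-$ by $v^-(u')^rs'_m$, and shrink $W$ accordingly. Then $vv^-=1$.
\end{proof}

\subsection{Description of the Isomorphisms}

\begin{theorem}\label{main}
Let $R$ and $R'$ be arithmetic rings, and let $\theta:A[R']\to A[R]$ be an isomorphism of complex algebras. Then
\[
\theta=\Ad(w)\circ\alpha_\lambda\circ\iota_*
\]
for an invertible element $w\in A[R]$, a unique homomorphism $\lambda:K^\times\to\C^\times$ and a unique ring isomorphism $\iota:R'\to R$. In particular, $A[R']\cong A[R]$ if and only if $R'\cong R$, and
\[
\Out(A[R])\cong\Hom(K^\times,\C^\times)\rtimes\Aut(R).
\]
\end{theorem}

\begin{proof}
Take $v$, $v^-$ and $W$ from Proposition \ref{corner}. The map $\kappa(y)=v^-yv$ is an isomorphism $A'\to1_WA1_W$. There is a homeomorphism $\varphi:\hat R'\to W$ with $\kappa(f)=f\circ\varphi^{-1}$ for $f\in D'$.

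We recall how such an isomorphism yields an isomorphism of groupoids (compare \cite{ABHS}). Let $y$ be the characteristic function of a compact open set $\{g\}\times V\subset\G'$. The commutation relations between $y$ and $D'$ show that every arrow in the support of $\kappa(y)$ goes from $\varphi(x)$ to $\varphi(gx)$ for some $x\in V$. For each $x\in V$ there is such an arrow, since $\kappa(y^*)\kappa(y)=1_{\varphi(V)}$. There is only one, since the support is open and distinct affine maps do not agree on a non-empty open set.

Call this arrow $(c(g,x),\varphi(x))$, and let $\omega(g,x)$ be the value of $\kappa(y)$ on it. Both are independent of $V$, locally constant and multiplicative. The same construction for $\kappa^{-1}$ gives an inverse. So we obtain an isomorphism $\G'\to\G|_W$.

Proposition \ref{affine} now provides $\iota$, $m$ and $d$, and shows that $r=\varphi(0)$ lies in $R$. Both rings are integrally closed, so $\iota(R')=R$. By continuity, $\varphi(mx)=r+d\iota(x)$ for all $x\in\hat R'$. Moreover
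\[
\kappa\bigl((u')^{mb}e'_m\bigr)=u^{d\iota(b)}\,u^re_du^{-r}\qquad(b\in R').
\]
The case $b=0$ shows that $w=(s'_m)^*\,v\,u^rs_d$ is invertible, with inverse $s_d^*u^{-r}v^-s'_m$. The two formulas then give
\[
w^{-1}fw=f\circ\iota^{-1}\quad(f\in D'),\qquad w^{-1}(u')^bw=u^{\iota(b)}\quad(b\in R').
\]

Thus the automorphism $\beta=\Ad(w^{-1})\circ\theta\circ\iota_*^{-1}$ of $A$ fixes $D$ and $U$ pointwise. For $l\in R^\times$, the element $s_l^*\beta(s_l)$ commutes with $D$ and $U$. By Lemma \ref{comm} it is a scalar $\lambda(l)\in D\cap U=\C$. Hence $\beta(s_l)=e_l\beta(s_l)=\lambda(l)s_l$. The function $\lambda$ is multiplicative and nowhere zero, so it extends to $K^\times$, and $\beta=\alpha_\lambda$.

For uniqueness, suppose that $\iota\in\Aut(R)$ and that $\alpha_\lambda\circ\iota_*$ is inner. Then it preserves all traces, so $\lambda(a)\tr_{\iota^{-1}(a)}=\tr_a$ for all $a\neq1$. This forces $\iota=\mathrm{id}$ and $\lambda=1$.
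\end{proof}

\begin{remark}\label{ring}\upshape
An isomorphism of rings $A[R']\cong A[R]$ already implies $R'\cong R$. It restricts to an automorphism of the centre $\C$, and applying the inverse of that automorphism to the values of functions makes it linear. The implication also holds over every coefficient field of characteristic zero, because a linear isomorphism is defined over a countable subfield, which embeds into $\C$. The proof does not cover coefficient fields of positive characteristic.
\end{remark}

\section{The Case of Number Fields}

For full rings of integers we can pass from isomorphism to Morita equivalence.

\begin{theorem}\label{morita}
Let $K$ and $K'$ be number fields with rings of integers $\mathfrak o$ and $\mathfrak o'$. The following are equivalent.
\begin{enumerate}
\item The fields $K$ and $K'$ are isomorphic.
\item The rings $A[\mathfrak o]$ and $A[\mathfrak o']$ are isomorphic.
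\item The rings $A[\mathfrak o]$ and $A[\mathfrak o']$ have equivalent module categories.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{main} and Remark \ref{ring}, it remains to show that (iii) implies (ii). Let $n=[K:\Q]$. By \eqref{rel}, we have $A\cong A^{m^n}$ as right modules for every positive integer $m$. The set of $j\geq0$ with $A\cong A^{1+j}$ is closed under sums and non-negative differences. It contains the coprime numbers $j=2^n-1$ and $j^n-1$. Hence $A\cong A^2$, and the same holds for $A'$.

An equivalence of module categories sends $A'$ to a finitely generated projective generator $P$ with $\operatorname{End}_A(P)\cong A'$ and $P\cong P^2$. Each of $A$ and $P$ is a direct summand of a finite power of the other, and hence of the other itself. Therefore $A\cong A\oplus P\cong P$, and $A'\cong\operatorname{End}_A(A)=A$.
\end{proof}

\begin{remark}\upshape
By \cite{LiLu}, we have $\mathfrak A[\mathfrak o]\cong\mathfrak A[\Z]$ for every number field. So the single C*-algebra $\mathfrak A[\Z]$ contains, for each number field $K$, a dense simple $*$-subalgebra whose module category determines $K$. If $K$ is Galois over $\Q$, the outer automorphism group of this subalgebra is $\Hom(K^\times,\C^\times)\rtimes\operatorname{Gal}(K/\Q)$.
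\end{remark}

\end{document}
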